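# RANDOM MATRIX THEORY OF THE INTENSITY DISTRIBUTIONS INSIDE AND BEHIND A RANDOM WAVEGUIDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasi-1D random medium lit by a single mode is treated in the isotropic random matrix model. For broken time-reversal symmetry, the joint distribution of the total transmission coefficient and of the intensities at any number of depths is obtained in closed form, for every length and every number of channels. In the diffusive regime it follows from one Langevin equation, with a relative error that is uniformly small over all events, however rare. With time-reversal symmetry the problem is reduced exactly to five coupled equations.

&nbsp;

Universal conductance fluctuations [1] showed that a coherent disordered sample has to be described by distribution functions. With classical waves these can be measured in great detail. One can record the angular transmission coefficient $T_{ab}$ from mode $a$ to mode $b$, the total transmission coefficient $T_a=\sum_bT_{ab}$, and even the intensity inside the sample [2].

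Nieuwenhuizen and van Rossum [3] and Kogan and Kaveh [4] found the distribution of $T_a$ for a waveguide with $N\gg1$ channels, length $L$ and mean free path $l$. To leading order in the conductance $g=Nl/L\gg1$, its Laplace transform is

$$F(s)\equiv\langle e^{-sNT_a}\rangle\simeq\exp\left[-g\ln^2\left(\sqrt{1+s}+\sqrt s\right)\right].\tag{1}$$

An important advance was made by van Langen, Brouwer and Beenakker [5]. Using a result of Rejaei [6], they removed the condition $g\gg1$, for $N\to\infty$ and broken time-reversal symmetry. In that symmetry class the transmission eigenvalues are now very well understood [7], but they do not determine the wave inside the sample. Exact interior statistics are known for a single channel (see Ref. [8] and references therein) and for a chaotic cavity [9]. For a many-channel waveguide there are results on the mean profile [10] and the mean logarithm [11], and a saddle-point treatment of the diffusive regime by Mirlin, Pnini and Shapiro [12]. We know of no exact distribution.

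In this paper we find the law of the whole intensity profile together with $T_a$. For broken time-reversal symmetry ($\beta=2$) it is given by Eq. (17), for all $N$ and $L$. The result of Ref. [5] is the limit $N\to\infty$ of one of its marginals, and Eq. (1) is a further limit. In the diffusive regime the full law takes the simple form (24), with the error bound (25). For preserved time-reversal symmetry ($\beta=1$) we derive the exact closed equations (35), which we do not solve.

We use the isotropic model of Dorokhov, Mello, Pereyra and Kumar [13], written as a stochastic equation for the transfer matrix [14]. The wave enters at $x=0$ and leaves at $x=L$. We measure distance from the exit by $t=2(L-x)/\gamma l$, where $\gamma=\beta N+2-\beta$, and denote its value at the entrance by $t_L$. For $\beta=2$ we have $t_L=1/g$.

A wave leaving with amplitude vector $\phi$ has forward and backward amplitudes $A(t)\phi$ and $B(t)\phi$. The $N\times N$ matrices $A$ and $B$ obey the Itô equations

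$$dA=dH\,B+\tfrac{\gamma}{4}A\,dt,\qquad dB=dH^\dagger A+\tfrac{\gamma}{4}B\,dt,\qquad A(0)=1,\quad B(0)=0 .\tag{2}$$

Here $dH$ is circular complex Gaussian noise. For $\beta=2$ its correlator is $\langle dH_{ij}dH_{kl}^*\rangle=\delta_{ik}\delta_{jl}\,dt$. For $\beta=1$ it is symmetric, with correlator $\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,dt$.

Put $\Lambda=B^\dagger B$. Flux conservation gives $A^\dagger A=1+\Lambda$, and the transmission matrix is $A(t_L)^{-1}$. Let $W(x)$ be the sum of the forward and backward intensities of all modes at depth $x$, that is, the energy density of the cross section. For unit incident flux,

$$T_a=\frac1{1+u(t_L)},\qquad W(x)=T_a\,[1+2u(t)],\qquad u(t)=\frac{\phi^\dagger\Lambda(t)\phi}{\phi^\dagger\phi}.\tag{3}$$

Each slice of the isotropic model also mixes the modes by random unitary matrices. These do not affect the law of $\Lambda$. They make the incident vector uniformly distributed, independently of $\Lambda$, and they randomize the direction of the amplitudes in any cross section. Thus $T_{ab}=\sigma T_a$, where $\sigma$ is independent of $u$ and has density $(N-1)(1-\sigma)^{N-2}$ ($\sigma=1$ if $N=1$). In the same way, the forward and backward intensities of one mode inside the sample are distributed as $\sigma T_a(1+u)$ and $\sigma T_au$. For $N\gg1$ this is the compound Rayleigh law of Ref. [4]. It therefore suffices to find the law of the function $u(t)$.

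The difficulty is that $\phi$ depends on the disorder. Replace the incident vector by a standard complex Gaussian vector, whose direction is also uniform. Then $\phi$ has density $\pi^{-N}\det(1+\Lambda)\exp[-\phi^\dagger(1+\Lambda)\phi]$, with $\Lambda=\Lambda(t_L)$. We integrate over the length of $\phi$ and use the unitary invariance of the process $\Lambda$ to turn $\phi$ along the first axis. For any functional $\Psi$ of the profile, and for both values of $\beta$, this gives

$$\langle\Psi[u]\rangle=\left\langle\Psi[\Lambda_{11}]\;\frac{\det[1+\Lambda(t_L)]}{[1+\Lambda_{11}(t_L)]^N}\right\rangle_0 .\tag{4}$$

The index 0 denotes the plain average over the noise. From now on $u=\Lambda_{11}$.

Consider first $\beta=2$. We write $\mathcal Lf$ for the drift of a quantity $f$, and $\Gamma(f,f')\,dt=df\,df'$ for the covariation. Equation (2) gives

$$\mathcal L\Lambda=N(1+2\Lambda),\qquad \Gamma(\Lambda_{ij},\Lambda_{kl})=(1+\Lambda)_{il}\Lambda_{kj}+\Lambda_{il}(1+\Lambda)_{kj}.\tag{5}$$

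In particular $u$ is a diffusion on its own, with $\mathcal Lu=N(1+2u)$ and $\Gamma(u,u)=2\omega$, where $\omega=u(1+u)$.

To handle the determinant in Eq. (4) we use the familiar fact that characteristic polynomials of diffusing matrices obey linear equations (see, e.g., Ref. [15]). Let $\Lambda$ stand for the moment for a principal block of size $k$, with $\Delta=\det(z+\Lambda)$ and $R=(z+\Lambda)^{-1}$. Itô's formula gives

$$\mathcal L\Delta/\Delta=N\,\mathrm{tr}\,R(1+2\Lambda)+\mathrm{tr}\,R(1+\Lambda)R\Lambda-\mathrm{tr}\,R(1+\Lambda)\;\mathrm{tr}\,R\Lambda .$$

Since $R\Lambda=1-zR$, this is

$$\mathcal L\Delta=\left[k(2N+1-k)-(N+1-k)(2z-1)\partial_z-z(z-1)\partial_z^2\right]\Delta .\tag{6}$$

We need two such polynomials: $D=\det(z+\Lambda)$ for the full matrix, and $E=\det(z+\Lambda')$, where $\Lambda'$ lacks the first row and column. We have $E=D\,[(z+\Lambda)^{-1}]_{11}$ and $D=E\,[z+u-\Lambda_{1\cdot}(z+\Lambda')^{-1}\Lambda_{\cdot1}]$. Equation (5) then gives

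$$\Gamma(u,D)=2(u+1-z)D+2z(z-1)E,\qquad\Gamma(u,E)=2(u+z)E-2D .$$

These relations are diagonalized by $X=D-zE$ and $Y=D-(z-1)E$, which have degree at most $N-1$:

$$\Gamma(u,X)=2(1+u)X,\qquad\Gamma(u,Y)=2uY .\tag{7}$$

Define the operators $\hat af=\partial_z(zf)$ and $\hat bf=\partial_z[(z-1)f]$. Equation (6) with $k=N$ and $k=N-1$ becomes

$$\mathcal LX=[N(N+1)-\hat a\hat b]X+\hat aY,\qquad\mathcal LY=[N(N+1)-\hat b\hat a]Y+\hat bX .\tag{8}$$

The Jacobi polynomials $p_m=P^{(1,0)}_{m-1}(2z-1)$ and $\tilde p_m=P^{(0,1)}_{m-1}(2z-1)$ satisfy $\hat a\tilde p_m=mp_m$ and $\hat bp_m=m\tilde p_m$. If we expand $X=\sum_{m=1}^NX_mp_m$ and $Y=\sum_{m=1}^NY_m\tilde p_m$, different values of $m$ decouple:

$$\mathcal LX_m=[N(N+1)-m^2]X_m+mY_m,\qquad\mathcal LY_m=[N(N+1)-m^2]Y_m+mX_m .\tag{9}$$

Because $\tilde p_m(1)=1$, the determinant in Eq. (4) equals $\sum_mY_m$. At $t=0$ we have $X=0$ and $Y=z^{N-1}$. Rodrigues' formula and the norm $\int_0^1z\tilde p_m^2\,dz=1/2m$ give

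$$Y_m(0)=\pi_m\equiv\frac{2m\,(N-1)!\,N!}{(N-m)!\,(N+m)!}.\tag{10}$$

Let $\mathbf Z_m=(X_m,Y_m)$, and let $\mathbf h(u)$ be any two-component function. Equations (7) and (9) show that $\mathcal L(\mathbf h\cdot\mathbf Z_m)=(\mathcal G_m\mathbf h)\cdot\mathbf Z_m$, where, with $\partial=\partial_u$,

$$\mathcal G_m=\mathcal J+N(N+1)-m^2+\begin{pmatrix}\partial&m\\ m&-\partial\end{pmatrix},\qquad\mathcal J=\omega\partial^2+(N+1)(1+2u)\partial .\tag{11}$$

The $N$-channel problem has thus become a set of $2\times2$ problems in one variable.

These problems can be solved explicitly. The function

$$\varphi_q(u)={}_2F_1\!\left(N+\tfrac12+iq,\,N+\tfrac12-iq;\,N+1;\,-u\right)$$

obeys $\mathcal J\varphi_q=-[q^2+(N+\frac12)^2]\varphi_q$. We use the following standard facts about the Jacobi transform [16]. If $f$ is smooth with compact support in $(0,\infty)$, then $\hat f(q)=\int_0^\infty f\varphi_q\,\omega^Ndu$ decays faster than any power of $q$, and

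$$f=\int_0^\infty dq\,\mu(q)\hat f(q)\varphi_q,\qquad\mu(q)=\frac{2q\sinh\pi q}{\pi\,N!^2}\left|\Gamma\!\left(N+\tfrac12+iq\right)\right|^2 .\tag{12}$$

Moreover $|\varphi_q|\le\varphi_0=O(u^{-N-1/2}\ln u)$ at large $u$. The derivative $\varphi_q'$ is $-[q^2+(N+\frac12)^2]/(N+1)$ times the same function with $N$ replaced by $N+1$.

For $n=\pm m$ put $\varepsilon_n=q^2+(n-\frac12)^2$ and

$$\mathbf h_{nq}=\begin{pmatrix}\pm[(1+u)\partial+n+N]\\ u\partial+n+N\end{pmatrix}\varphi_q,\qquad\boldsymbol\rho_{nq}=\begin{pmatrix}\pm[u\partial+n-N]\\ (1+u)\partial+n-N\end{pmatrix}\omega^N\varphi_q ,\tag{13}$$

where the sign is that of $n$. Then $\mathcal G_m\mathbf h_{nq}=-\varepsilon_n\mathbf h_{nq}$. For $n=m$, the sum and difference of the two components reduce this equation to the commutators

$$[\mathcal J,(1+2u)\partial]=-\partial^2,\qquad[\mathcal J,\partial]=-(1+2u)\partial^2-2(N+1)\partial .$$

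The case $n=-m$ follows by reversing the sign of the first component. We shall show that the propagator of $\mathcal G_m$ is

$$\mathbf K_m(u,u';t)=\sum_{n=\pm m}\int_0^\infty dq\,\mu(q)\,\frac{e^{-\varepsilon_nt}}{2\varepsilon_n}\;\mathbf h_{nq}(u)\,\boldsymbol\rho_{nq}(u')^T .\tag{14}$$

Take a smooth $\mathbf h$ with compact support in $(0,\infty)$, and put $\mathbf h_t(u)=\int\mathbf K_m(u,u';t)\mathbf h(u')\,du'$. At $t=0$ the $u'$ integral is to be done first. Clearly $\partial_t\mathbf h_t=\mathcal G_m\mathbf h_t$, so it remains to prove $\mathbf h_0=\mathbf h$. Integration by parts gives $\int\boldsymbol\rho_{nq}\cdot\mathbf h\,du=\int\omega^N\varphi_q\,\mathcal R_n\mathbf h\,du$, where

$$\mathcal R_n\mathbf h=\mp[u\partial+N+1-n]h_1-[(1+u)\partial+N+1-n]h_2 .\tag{15}$$

Direct substitution gives $\mathcal R_n\mathbf h_{nq}=2\varepsilon_n\varphi_q$ and $\mathcal R_{-n}\mathbf h_{nq}=0$. By Eq. (12), the difference $\mathbf k=\mathbf h-\mathbf h_0$ is therefore annihilated by both $\mathcal R_m$ and $\mathcal R_{-m}$. This means that

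$$(u^{N+1}k_1)'=m\,u^Nk_2,\qquad\left[(1+u)^{N+1}k_2\right]'=m\,(1+u)^Nk_1 .\tag{16}$$

The function $\mathbf k$ is regular at $u=0$, so it vanishes identically if $k_2(0)=0$. Otherwise we may take $k_2(0)>0$, and both components then stay positive. It follows that

$$\left[\ln\left(\omega^{N+1}k_1k_2\right)\right]'=m\left[\frac{k_2}{uk_1}+\frac{k_1}{(1+u)k_2}\right]\ge\frac{2}{1+u}.$$

Hence $k_1k_2\ge\mathrm{const}\times u^{-2N}$ at large $u$, with a positive constant. This contradicts the bound $\mathbf k=O(u^{-N-1/2}\ln u)$, which follows from the estimates on $\varphi_q$ and $\varphi_q'$. Thus $\mathbf k=0$.

The quantity $\mathbf h_{t'-t}(u(t))\cdot\mathbf Z_m(t)$ now has zero drift. It is a martingale, because $\mathbf h_t$ and its derivative are bounded and the solution of the linear equations (2) has finite moments of all orders. We apply this on successive intervals $0<t_1<\dots<t_k=t_L$, multiplying by a test function of $u$ at each $t_j$. With Eqs. (4) and (10), the joint density of $u_j=u(t_j)$ is

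$$\boxed{\;p(u_1,\dots,u_k)=\frac1{(1+u_k)^N}\sum_{m=1}^N\pi_m\Big[\mathbf K_m(0,u_1;t_1)\,\mathbf K_m(u_1,u_2;t_2-t_1)\cdots\mathbf K_m(u_{k-1},u_k;t_k-t_{k-1})\Big]_{22}\;}\tag{17}$$

This is our main result. Through Eq. (3) it gives the joint distribution of $T_a$ and of the energy density at any set of depths, from the ballistic to the localized regime. For one depth $x$, and $0<T_a<\min(1,W)$,

$$P(W,T_a)=\frac{T_a^{N-3}}2\sum_{m=1}^N\pi_m\left[\mathbf K_m\!\left(0,\frac{W-T_a}{2T_a};\frac{L-x}{Nl}\right)\mathbf K_m\!\left(\frac{W-T_a}{2T_a},\frac{1-T_a}{T_a};\frac x{Nl}\right)\right]_{22}.\tag{18}$$

The distribution of $T_a$ alone is the case $k=1$. The terms $n=j+1$ and $n=-j$ have the same $\varepsilon=q^2+(j+\frac12)^2$. Their coefficients $(N+n)\pi_{|n|}$ are $2(j+1)c_j$ and $2jc_j$, where

$$c_j=\frac{(N-1)!\,N!}{(N-1-j)!\,(N+j)!}.$$

Their sum is proportional to the total derivative $(2j+1)\,\partial[u^N(1+u)\varphi_q]$. Euler's transformation of $\varphi_q$ then gives

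$$\mathrm{Prob}(T_a>T)=\frac{(1-T)^N}T\sum_{j=0}^{N-1}(2j+1)c_j\int_0^\infty dq\,\mu(q)\frac{e^{-\varepsilon/g}}{\varepsilon}\;{}_2F_1\!\left(\tfrac12+iq,\tfrac12-iq;N+1;1-\tfrac1T\right).\tag{19}$$

For $N=1$ this is the law of Gertsenshtein and Vasil'ev [17]. The factor $(1-T)^N$ is what the exponential tail of Refs. [3–5] becomes at finite $N$.

Let now $N\to\infty$ at fixed $g$ and fixed $w=N/u$, so that $NT_a=w(t_L)$ and $W(x)=2w(t_L)/w(t)$. In this limit

$$N\pi_m\to2m,\qquad N\mu\to\frac{2q\sinh\pi q}\pi,\qquad\omega^{N/2}\varphi_q\to\sqrt{\frac w\pi}\,K_{iq}(w/2),$$

where $K_{iq}$ is the Macdonald function. The factor $e^{-\varepsilon_nt}$ allows the limit to be taken term by term. Define

$$\boldsymbol\psi_{nq}(w)=\begin{pmatrix}\pm[n-\frac12-\frac w2-w\partial_w]\\ n-\frac12+\frac w2-w\partial_w\end{pmatrix}K_{iq}(w/2),\qquad\mathcal S_t[\,\cdot\,]=\sum_{n=\pm m}\int_0^\infty dq\,q\sinh(\pi q)\,\frac{e^{-\varepsilon_nt}}{\varepsilon_n}[\,\cdot\,].$$

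The joint density of $\ln w_1,\dots,\ln w_k$ becomes

$$\frac{2e^{-w_k/2}}{\sqrt{\pi^3w_k}}\sum_{m=1}^\infty m\left[\mathcal S_{t_1}\!\left[\boldsymbol\psi_{nq}(w_1)^T\right]\prod_{j=2}^k\frac{\mathcal S_{t_j-t_{j-1}}\!\left[\boldsymbol\psi_{nq}(w_{j-1})\boldsymbol\psi_{nq}(w_j)^T\right]}{\pi^2}\right]_2 .\tag{20}$$

It depends only on $g$ and on the relative depths. For $k=1$ its Laplace transform is

$$F(s)=1-2s\sum_{j=0}^\infty(2j+1)\int_0^\infty dq\,q\tanh(\pi q)\,\frac{e^{-\varepsilon/g}}\varepsilon\,P_{-1/2+iq}(1+2s),\tag{21}$$

with $P_\nu$ the Legendre function. This is exactly the result of Ref. [5].

In the diffusive regime there is a much simpler description. We return to arbitrary $N$. By Eq. (7), the ratios $X_m/u$ and $Y_m/(1+u)$ have zero covariation with $u$. Every square-integrable functional of $u$ is a constant plus a stochastic integral with respect to the noise driving $u$. Hence the averages $\bar X_m$ and $\bar Y_m$ of these two ratios, taken at a fixed trajectory $u(t)$, evolve by the drift alone. From Eq. (9),

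$$\begin{aligned}\partial_t\bar X_m&=[N(N-1)-m^2]\bar X_m+m\bar Y_m+\frac{m\bar Y_m-N\bar X_m}{u},\\ \partial_t\bar Y_m&=[N(N-1)-m^2]\bar Y_m+m\bar X_m+\frac{N\bar Y_m-m\bar X_m}{1+u}.\end{aligned}\tag{22}$$

We have $X/u=\det(z+\Lambda'-\Lambda_{\cdot1}\Lambda_{1\cdot}/u)$. The matrix added to $z$ lies between $0$ and $\Lambda'$, so $X/u\to z^{N-1}$ as $t\to0$. Since $\hat az^{N-1}=Nz^{N-1}$, the initial values are $\bar X_m=m\pi_m/N$ and $\bar Y_m=\pi_m$.

Equations (22) preserve the inequalities $0\le\bar X_m\le\bar Y_m$. Indeed, $\partial_t\bar X_m>0$ when $\bar X_m=0$, and $\partial_t(\bar Y_m-\bar X_m)=(N-m)(1+2u)\bar Y_m/\omega\ge0$ when $\bar X_m=\bar Y_m$. The second equation then gives, for every trajectory,

$$\bar Y_m(t_L)=\pi_me^{-\theta_mt_L}\exp\int_0^{t_L}\left[N(N-1)+\frac N{1+u}\right]dt,\qquad m(m-1)\le\theta_m\le m^2 .\tag{23}$$

The weight of a trajectory in Eq. (4) is $(1+u)^{1-N}\sum_m\bar Y_m$, taken at $t_L$. The exponential of the integral in Eq. (23), multiplied by $(1+u)^{-N}$, is a bounded martingale. By Girsanov's theorem its only effect is to change the drift of $u$ from $N(1+2u)$ to $N$.

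We are led to compare the true law $P$ of the profile with the law $Q$ defined by

$$du=N\,dt+\sqrt{2u(1+u)}\;d\mathcal B,\qquad u(0)=0,\qquad\text{with weight }\ \frac{1+u(t_L)}{1+L/l},\tag{24}$$

where $\mathcal B$ is a standard Brownian motion. We have shown that $dP/dQ=(1+L/l)\sum_m\pi_me^{-\theta_m/g}$. Both laws are normalized. So $dP/dQ$ lies between $1/\kappa$ and $\kappa$, where $\kappa=\sum_m\pi_me^{-m(m-1)/g}\big/\sum_m\pi_me^{-m^2/g}$.

Since $\pi_m/m$ decreases with $m$, Chebyshev's sum inequality shows that $\kappa$ can only grow if $\pi_m$ is replaced by $m$ and the sums are extended to infinity. For every event $\mathcal A$ concerning the profile and $T_a$, and for every $N$, we obtain

$$\frac1{\kappa_g}\le\frac{P(\mathcal A)}{Q(\mathcal A)}\le\kappa_g,\qquad\kappa_g=\frac{\sum_{m\ge1}m\,e^{-m(m-1)/g}}{\sum_{m\ge1}m\,e^{-m^2/g}}=1+\frac12\sqrt{\frac\pi g}+O(1/g).\tag{25}$$

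This is a bound on the relative error, so it holds arbitrarily far in the tails.

For $N\gg1$ and $v=u/N$, Eq. (24) becomes $dv=dt+\sqrt2\,v\,d\mathcal B$ with weight $g\,v(t_L)$, and $NT_a=1/v(t_L)$. A Langevin equation with noise proportional to the intensity is well known as a device for perturbation theory in $1/g$ [18]. Its likeness to the Kipnis–Marchioro–Presutti model of heat conduction was pointed out in Ref. [19]. Equation (25) shows that, with the Itô rule and this weight, it holds beyond perturbation theory.

As a check we recover Eq. (1). Under $Q$ we have $F(s)=g\,f(s,1/g)$, where $f(s,t)$ is the unweighted average of $ve^{-s/v}$. Itô's formula gives

$$\partial_tf=s(1+s)\partial_s^2f-\partial_sf=\partial_\vartheta^2f-\frac{\cosh\vartheta+2}{\sinh\vartheta}\,\partial_\vartheta f,\qquad\vartheta=2\ln\left(\sqrt{1+s}+\sqrt s\right),\tag{26}$$

with $f(0,t)=t$ and $f(s,0)=0$. The short-time (WKB) solution has the form $f\simeq t\,C(\vartheta)e^{-\vartheta^2/4t}$ with $C(0)=1$. Solving the first-order equation for $C$, we find

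$$F(s)\simeq(1+s)^{-1/4}\left(2\sqrt s/\vartheta\right)^{3/2}e^{-g\vartheta^2/4}.\tag{27}$$

This is Eq. (1), together with the prefactor found in Ref. [5].

For comparison with experiment it is useful to have the variance. Linearizing, $v\simeq t+\sqrt2\int_0^tt'\,d\mathcal B$, we get to first order in $1/g$

$$\frac{\langle W(x)^2\rangle}{\langle W(x)\rangle^2}-1=\frac2{3g}\,\frac xL\left(3-\frac{2x}L\right).\tag{28}$$

At the exit this is the value $2/3g$ of Ref. [4]. The growth of the fluctuations with depth was observed in Ref. [2].

The opposite limit, $L\to\infty$ at fixed $x$, is also simple. The reflection matrix $BA^{-1}$ becomes unitary, so $dH'=dH\,BA^{-1}$ is distributed like $dH$. By Eq. (2), $A$ is then a product of independent factors $1+dH'+\frac N2dt$. The incident wave is carried inward by their inverses, $1-dH'-\frac N2dt$. Its squared norm $W/2$ has zero drift and variance rate $2(W/2)^2$. For every $N$, therefore,

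$$W(x)=2\exp\left[\sqrt2\,\mathcal B(x/Nl)-x/Nl\right].\tag{29}$$

Now let us turn to $\beta=1$. Equation (4) still holds, but $u$ is no longer a Markov process on its own. The transfer matrix is equivalent to a real $2N\times2N$ matrix $M$ preserving the standard symplectic form $J$. For $G=M^TM$, Eq. (2) gives

$$\mathcal LG=(N+1)G,\qquad\Gamma(G_{ij},G_{kl})=G_{ik}G_{jl}+G_{il}G_{jk}-J_{ik}J_{jl}-J_{il}J_{jk}.\tag{30}$$

We write a symmetric $2\times2$ matrix in components as $\begin{pmatrix}r^0+r^1&r^2\\ r^2&r^0-r^1\end{pmatrix}$, and put $\eta=\mathrm{diag}(1,-1,-1)$. Let $r^i$ be the components of the block $G_1$ of $G$ that belongs to channel 1, so that $r^0=1+2u$. These three variables form a diffusion, with

$$\mathcal Lr^i=(N+1)r^i,\qquad\Gamma^{ij}\equiv\Gamma(r^i,r^j)=2r^ir^j-(1+\det G_1)\,\eta^{ij}.$$

Let $G'$ be the complementary block, and put $\zeta=2z-1=(y+1/y)/2$. With $d=(4y)^{1-N}\det(y+G')$ and $\Sigma=G_1-G_{1\cdot}(y+G')^{-1}G_{\cdot1}$, define

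$$V^i=d\,\Sigma^i,\qquad U=\tfrac12d\,(\det\Sigma+1),\qquad\Theta=\frac{d\,(\det\Sigma-1)}{y-1/y}.\tag{31}$$

Up to a common factor, $d$, the entries of $d\,\Sigma$, and $d\det\Sigma$ are determinants of $y+G'$ bordered by zero, one and two rows and columns. Consider the covariation of such a determinant with an entry of $G_1$. The $GG$ terms of Eq. (30) give twice their product, minus the two determinants with one more border. The $JJ$ terms remove a border. This yields

$$\Gamma(r^i,U)=2r^iU-2V^i,\qquad\Gamma(r^i,\Theta)=2r^i\Theta,\qquad\Gamma(r^i,V^j)=2r^iV^j-2\eta^{ij}U .\tag{32}$$

To find the drifts we relate these quantities to $D$ and $E$. The eigenvalues of $G$ come in reciprocal pairs, whose half-sums are the eigenvalues of $1+2\Lambda$. Hence $D=(4y)^{-N}\det(y+G)$. The trace of $(y+G)^{-1}$ over channel 1 equals both $\mathrm{tr}(y+\Sigma)^{-1}$ and $[1+(y-\zeta)E/2D]/y$. These two facts give

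$$2D=\Phi+V^0,\qquad\Phi\equiv\zeta U-(\zeta^2-1)\Theta,\qquad E=U-\zeta\Theta .\tag{33}$$

For $\beta=1$ the covariation in Eq. (5) is halved and acquires the extra term $(A^TB)^*_{ik}(A^TB)_{jl}$. This term is symmetric in $i$ and $k$, so it drops out of the drift of any determinant. Equation (6) therefore holds with $N$ replaced by $N+1$ and an overall factor $\frac12$. With $\mathcal P=(\zeta^2-1)\partial_\zeta^2+4\zeta\partial_\zeta$ and $\nu=N(N+3)$, we have

$$2\mathcal LD=(\nu-\mathcal P)D,\qquad2\mathcal LE=(\nu-\mathcal P-2\zeta\partial_\zeta-4)E .$$

Equation (30) is invariant under $G\to h^TGh$, where $h\in SL(2,\mathbb R)$ acts on channel 1. This substitution turns $2D$ into $\Phi+\frac12\mathrm{tr}(hh^TV)$. Hence $\Phi$ and each $V^i$ are separately polynomials in $\zeta$ that obey the same equation as $D$. We now substitute $\Theta=\Phi-\zeta E$ and $U=E+\zeta\Theta$, and put $S=(\zeta^2-1)\partial_\zeta\Theta+4\zeta\Theta$. The result is

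$$2\mathcal LU=(\nu-\mathcal P-4)U+2S,\qquad2\mathcal LS=(\nu-\mathcal P+2)S+2\mathcal PU,\qquad2\mathcal LV^i=(\nu-\mathcal P)V^i .\tag{34}$$

We expand $U$, $S$ and $V^i$ in the Gegenbauer polynomials $C_m^{3/2}(\zeta)/C_m^{3/2}(1)$, $m=0,\dots,N-1$, on which $\mathcal P=m(m+3)$. Let $\rho_U=\langle\delta(r-r(t))U_m\rangle_0$, and define $\rho_S$ and $\rho^i$ in the same way from $S_m$ and $V^i_m$. By Eqs. (32) and (34), these five densities satisfy, in the sense of distributions,

$$\begin{aligned}\partial_t\rho_U&=(\mathcal F_m-2)\rho_U+\rho_S+2\partial_i\rho^i,\\ \partial_t\rho_S&=(\mathcal F_m+1)\rho_S+m(m+3)\rho_U,\\ \partial_t\rho^j&=\mathcal F_m\rho^j+2\eta^{ji}\partial_i\rho_U,\end{aligned}\tag{35}$$

where

$$\mathcal F_m\rho=\tfrac12\partial_i\partial_j(\Gamma^{ij}\rho)-(N+3)\,\partial_i(r^i\rho)+\tfrac12[\nu-m(m+3)]\rho .$$

At $t=0$ we have $U=V^0=z^{N-1}$, and the other components vanish. Thus $\rho_U$ and $\rho^0$ start as delta functions at $r=(1,0,0)$, with mass

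$$(m+1)(m+2)(2m+3)\,\frac{(N-1)!\,N!}{(N-1-m)!\,(N+m+2)!}.$$

By Eqs. (4) and (33), the physical density at $t_L$ is $\frac12(1+u)^{-N}\sum_m(\rho_U+\rho^0)$. Joint laws at several depths follow by multiplying all five densities by a test function of $u$ at each intermediate depth, as for Eq. (17). This reduction is exact for every $N$ and $L$. We have not diagonalized Eq. (35), and we do not claim Eqs. (17) or (25) for $\beta=1$.

In conclusion, we comment on why the intensity of a single wave is so much simpler than the transfer matrix that produces it. For $\beta=2$, the other $N-1$ channels act on the wave only through the integer $m$ and the two-valued index of $\mathbf K_m$. In the diffusive regime the relevant values of $m$ are at most of order $\sqrt g$. The coupling between the two components then changes the weight of any profile by at most about $m/g$, and a single Langevin equation remains. When $L$ reaches $Nl$ this coupling is no longer small, and the full matrix product (17) is needed. All of this rests on the isotropy that leads to Eqs. (2) and (4), so the results apply to waveguides and not to open slabs.
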